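# Kayaking orbits from the director equation: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chillingworth, Forest, Lauterbach and Wulff proved that Q-tensor models of a sheared nematic liquid crystal have a stable kayaking orbit under an explicit condition. We give a short proof of their theorem, including uniqueness, stability and basins of attraction. The leading eigenvector of Q satisfies an exact equation in which the molecular field does not appear. To first order this is Jeffery's equation, whose orbits are closed. The drift across these orbits is found from three scalar linear equations.

## 1. Introduction

### The model

Let $V$ be the space of real traceless symmetric $3\times3$ matrices. A homogeneous nematic in simple shear is described by

$$
\dot Q=G(Q)+\omega[W,Q]+\beta L_Q(D),\qquad Q\in V, \tag{1}
$$

where

$$
W=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
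D=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.
$$

The parameter $\beta$ is small and $\omega\neq0$ is fixed. We may take $\omega>0$, since exchanging the first two axes fixes $D$ and reverses $W$.

The molecular field $G(Q)\in V$ and the linear map $L_Q:V\to V$ depend smoothly on $Q$ and are frame-indifferent:

$$
G(RQR^T)=RG(Q)R^T,\qquad L_{RQR^T}(RHR^T)=RL_Q(H)R^T .
$$

This is assumed for $R\in SO(3)$. It then holds for $R\in O(3)$, because $-I$ acts trivially. The standard examples are

$$
L_Q(H)=m_cH+m_l\bigl(HQ+QH-\tfrac23\operatorname{tr}(HQ)I\bigr)+m_q\operatorname{tr}(HQ)\,Q. \tag{2}
$$

The Beris–Edwards model has $(m_c,m_l,m_q)=(\frac23,1,-2)$, and the Olmsted–Goldbart model has $(1,0,0)$.

For a unit vector $n$ put $U(n)=3nn^T-I$. We assume that, for some $a>0$, the field $G$ vanishes on

$$
\mathcal O=\{aU(n):n\in S^2\}\cong\mathbb{RP}^2 .
$$

Each $n$ gives an orthogonal splitting $V=V_0\oplus V_1\oplus V_2$, where

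$$
V_0=\mathbb R\,U(n),\qquad V_1=\{n\xi^T+\xi n^T:\xi\perp n\},\qquad V_2=\{B\in V:Bn=0\}.
$$

Here $V_1$ is the tangent space of $\mathcal O$ at $aU(n)$. The summands are inequivalent, absolutely irreducible representations of the group $O(2)$ fixing $n$. By Schur's lemma, the derivative $G'(aU(n))$ acts on them by real scalars $\lambda,0,\mu$, and $L_{aU(n)}$ acts by real scalars $\ell_0,\ell_1,\ell_2$. These do not depend on $n$. We assume $\lambda\mu\ne0$ and write

$$
\tau_\nu=\frac{\nu}{\nu^2+4\omega^2}\qquad(\nu=\lambda,\mu).
$$

Near $\mathcal O$ the largest eigenvalue of $Q$ is simple. Its unit eigenvector $\pm n$ is the *director*. An equilibrium with director $\hat z=(0,0,1)$ is called *log-rolling*. A periodic orbit is *tumbling* if its director rotates in the plane $\hat z^\perp$, and *kayaking* if its director rotates about $\hat z$ outside that plane.

### The known result

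For $\beta=0$ the flow rotates $\mathcal O$ rigidly about $\hat z$. For small $\beta$, the surface $\mathcal O$ persists as an invariant surface $\mathcal O_\beta$, which contains a log-rolling equilibrium and a tumbling orbit. In-plane tumbling was established in [2], and the case $\beta=0$ was studied in [3]. The existence of stable kayaking orbits was first proved by Chillingworth, Forest, Lauterbach and Wulff.

**Theorem A** ([1, Theorems 7.7 and 7.10, Corollary 7.8]). *Let $\lambda,\mu<0$. Put $\Lambda=\frac49(1-3a)(1+6a)$ for the Beris–Edwards model and $\Lambda=1$ for the Olmsted–Goldbart model. Suppose $\Lambda>0$, as is the case in the physical range $0<a<\frac13$. Then the following hold for all sufficiently small $\beta\neq0$.*

1. *If $\tau_\lambda/\tau_\mu<1$, the tumbling orbit is an attracting limit cycle. Its basin in $\mathcal O_\beta$ is everything except the log-rolling equilibrium.*
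2. *If $\tau_\lambda/\tau_\mu>1$, or equivalently $(\lambda-\mu)(4\omega^2-\lambda\mu)<0$, the tumbling orbit is repelling in $\mathcal O_\beta$, and $\mathcal O_\beta$ contains exactly one other limit cycle. This is a linearly stable kayaking orbit, with approximately twice the tumbling period.*

*If $\Lambda<0$, attraction and repulsion within $\mathcal O_\beta$ are interchanged.*

The only proof I know is the original one, in Sections 2–7 and Appendix A of [1]. It constructs a four-dimensional Poincaré map and carries out a Lyapunov–Schmidt reduction to second order. This requires derivatives of the return time, the second derivative of $G$ (obtained from the classification of equivariant maps), and the interactions between the three terms of (2). A separate argument then gives stability.

### What is new

We prove Theorem A without any of those steps, using two observations.

* The director satisfies an exact equation that does not contain $G$. As a result, only the linearisation of $G$ is ever used.
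* The first-order part of that equation has only closed orbits. The second-order problem therefore reduces to a single first-order average.

Existence, uniqueness, stability and basins are then read off from one increasing map of an interval. The proof covers every frame-indifferent $L$ at once (Theorem B), with a product formula for the coefficients. Beyond elementary ODE theory it uses only the persistence theorem for normally hyperbolic manifolds, which [1] also uses to define $\mathcal O_\beta$.

The ingredients are classical. The closed orbits are Jeffery's [4], and their description by a linear system is due to Bretherton [5]. It is well known that tensor models reduce to such a director equation when the degree of order is frozen; see [6]. Averaging a weak perturbation along Jeffery orbits is standard in suspension mechanics [7]. Expanding the invariance equation of a perturbed manifold is also standard; see [8] for perturbed relative equilibria.

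## 2. The general statement

Let $Q=\operatorname{diag}(-s+b,\,-s-b,\,2s)$, with $(s,b)$ near $(a,0)$. Reversing the first or the third axis fixes $Q$. Hence the linear form $H\mapsto L_Q(H)_{13}$ is odd under both reflections, and so it is a multiple of $H_{13}$. Define a smooth function $k$ by

$$
L_Q(H)_{13}=(3s-b)\,k(s,b)\,H_{13}. \tag{3}
$$

Let $k_0,k_s,k_b$ be its value and partial derivatives at $(a,0)$, and set

$$
\Lambda_0=-3a^2k_s\ell_0,\qquad \Lambda_2=9a^2k_b\ell_2, \tag{4}
$$

$$
p=-4\Lambda_2\tau_\mu,\qquad q=3(\Lambda_2\tau_\mu-\Lambda_0\tau_\lambda). \tag{5}
$$

**Theorem B.** *Suppose $\lambda\mu\neq0$ and $pq\ne0$. There is a neighbourhood $\mathcal U$ of $\mathcal O$ such that, for all sufficiently small $\beta\ne0$, the orbits of (1) that stay in $\mathcal U$ for all time form a surface $\mathcal O_\beta\cong\mathbb{RP}^2$. The flow on this surface is as follows.*

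1. *There is a log-rolling equilibrium. It repels if $p>0$ and attracts if $p<0$.*
2. *There is a tumbling orbit, of least period $\pi/\omega+O(\beta)$. It repels if $q>0$ and attracts if $q<0$.*
3. *If $pq>0$, there is a kayaking orbit, of least period $2\pi/\omega+O(\beta)$. It attracts if $p>0$ and repels if $p<0$. As $\beta\to0$, the angle between its director and $\hat z$ tends to $\theta_*=\arctan\sqrt{p/q}$.*
4. *These two or three orbits are hyperbolic. Every other orbit in $\mathcal O_\beta$ tends to an attracting one as $t\to\infty$ and to a repelling one as $t\to-\infty$. In particular, there are no other equilibria or periodic orbits.*

*If $\lambda,\mu<0$, the attracting orbits are linearly stable, and hence orbitally asymptotically stable, in $V$.*

**Deduction of Theorem A.** For the family (2), substitution gives

$$
k(s,b)=\frac{m_c+m_l(s+b)}{3s-b},\qquad \ell_0=m_c+2am_l+6a^2m_q,\qquad \ell_2=m_c-2am_l .
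$$

Thus $k_s=-m_c/(3a^2)$ and $k_b=(m_c+4am_l)/(9a^2)$, so that

$$
\Lambda_0=m_c(m_c+2am_l+6a^2m_q),\qquad \Lambda_2=(m_c+4am_l)(m_c-2am_l).
$$

For both models in Theorem A this gives $\Lambda_0=\Lambda_2=\Lambda$. Since $\tau_\mu<0$, the number $p$ has the sign of $\Lambda$, and

$$
q=\tfrac34\,(\tau_\lambda/\tau_\mu-1)\,p .
$$

Theorem B now gives all the dynamical assertions. The two forms of the kayaking condition are equivalent because

$$
\tau_\lambda-\tau_\mu=\frac{(\lambda-\mu)(4\omega^2-\lambda\mu)}{(\lambda^2+4\omega^2)(\mu^2+4\omega^2)}. \qquad\square
$$

## 3. Proof of Theorem B

### Step 1. The director equation

A tensor near $\mathcal O$ with director $n$ can be written uniquely as

$$
Q=sU(n)+B,\qquad Bn=0 .
$$

Let $P=I-nn^T$. Let $k(s,B)$ be the operator on $n^\perp$ that multiplies an eigenvector of $B$ with eigenvalue $b$ by $k(s,b)$. We claim that solutions of (1) near $\mathcal O$ satisfy

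$$
\dot n=\omega Wn+\beta\,k(s,B)\,PDn. \tag{6}
$$

Fix a time, and let $\xi\perp n$ be a unit vector with $B\xi=b\xi$. In the frame $(\xi,\,n\times\xi,\,n)$ we have $Q=\operatorname{diag}(-s+b,-s-b,2s)$. Differentiating $Qn=2sn$ and taking the scalar product with $\xi$ gives

$$
(3s-b)\,\xi\cdot\dot n=\xi\cdot\dot Qn .
$$

The reflection $I-2nn^T$ fixes $Q$, so it fixes $G(Q)$. Therefore $\xi\cdot G(Q)n=0$. For the other two terms of (1), direct multiplication and (3) give

$$
\xi\cdot[W,Q]n=(3s-b)\,\xi\cdot Wn,\qquad
\xi\cdot L_Q(D)n=(3s-b)\,k(s,b)\,\xi\cdot Dn .
$$

Such vectors $\xi$ span $n^\perp$, which proves (6). The last identity also says that $k(s,B)PDn=(3sI-B)^{-1}PL_Q(D)n$. Hence the right side of (6) is smooth in $(n,s,B)$.

### Step 2. The invariant surface

We use the following case of the theorem of Fenichel [9] and Hirsch, Pugh and Shub [10, Theorem 4.1].

> **Persistence theorem.** Let $\mathcal M$ be a compact smooth submanifold without boundary, invariant under a smooth vector field $F$. Suppose that along $\mathcal M$ the linearised flow preserves a continuous splitting $T\mathcal M\oplus E^s\oplus E^u$ of the ambient tangent bundle. Suppose it is isometric on $T\mathcal M$, and contracts $E^s$ and expands $E^u$ at uniform exponential rates. Let $1\le r<\infty$. Then $\mathcal M$ has a compact neighbourhood such that, for every smooth field sufficiently $C^r$-close to $F$ there, the orbits staying in that neighbourhood for all time form a $C^r$ submanifold that is $C^r$-close to $\mathcal M$.

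For $\beta=0$, the flow of (1) is the flow of $G$ followed by conjugation with $\exp(\omega tW)$. Along $\mathcal O$, its linearisation multiplies $V_0,V_1,V_2$ by $\exp(\lambda t),1,\exp(\mu t)$ and then applies this isometry. So the hypotheses hold for $\mathcal O$.

To obtain smoothness in $\beta$ as well, put $\beta=\delta\sin\sigma$ with $\delta>0$ small, append the equation $\dot\sigma=0$, and apply the theorem to $\mathcal O\times S^1$ with $r=4$. The resulting manifold is the graph of a section of the normal bundle, whose fibres are $V_0\oplus V_2$. Near $\sigma=0$ we can use $\beta$ as a coordinate.

Thus, for small $\beta$, the orbits staying in a fixed $O(3)$-invariant neighbourhood $\mathcal U$ of $\mathcal O$ form a surface $\mathcal O_\beta$, with $\mathcal O_0=\mathcal O$. It is doubly covered by a map

$$
n\mapsto Q_\beta(n)=s(n,\beta)\,U(n)+B(n,\beta),\qquad B(n,\beta)\,n=0,
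$$

which is even in $n$ and $C^4$ in $(n,\beta)$. The director of $Q_\beta(n)$ is exactly $n$. Write

$$
s=a+\beta u(n)+O(\beta^2),\qquad B=\beta C(n)+O(\beta^2).
$$

By (6), the flow on $\mathcal O_\beta$ lifts to the flow on $S^2$ given by

$$
\dot n=\omega Wn+\beta k_0PDn+\varepsilon\,Y(n,\beta),\qquad \varepsilon=\beta^2. \tag{7}
$$

Here $Y$ is a $C^3$ tangent field, and Taylor expansion of $k$ gives

$$
Y(n,0)=\bigl(k_su(n)I+k_bC(n)\bigr)PDn. \tag{8}
$$

Since $W\hat z=D\hat z=0$, each term of (7) vanishes at the pole $\hat z$.

The reflection $S=\operatorname{diag}(1,1,-1)$ commutes with $W$ and $D$. So $Q\mapsto SQS$ is a symmetry of (1). It preserves $\mathcal U$, and hence $\mathcal O_\beta$. The lifted flow therefore commutes with $S$ and preserves its fixed set, the equator. It suffices to study the closed upper hemisphere.

### Step 3. The return map

Use spherical coordinates and the associated orthonormal frame:

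$$
n=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta),\qquad e=\partial_\theta n,\qquad f=(-\sin\phi,\ \cos\phi,\ 0).
$$

For the moment, treat $\varepsilon$ and $\beta$ in (7) as independent small parameters. If $X$ denotes the right side of (7), then

$$
\dot\theta=e\cdot X,\qquad \dot\phi=\frac{f\cdot X}{\sin\theta}.
$$

The numerator $f\cdot X$ is $C^3$ and vanishes at $\theta=0$, so the quotient extends across $\theta=0$ as a $C^2$ function. It equals $\omega$ when $\beta=\varepsilon=0$. We may therefore use $\phi$ as time, uniformly up to the pole. Following $\theta$ from $\phi=0$ to $\phi=2\pi$ defines a $C^2$ map $\Pi(\theta,\beta,\varepsilon)$ for $0\le\theta\le\pi/2$.

When $\varepsilon=0$, equation (7) is Jeffery's equation. Its solutions are $n=x/|x|$, where $\dot x=(\omega W+\beta k_0D)x$, that is,

$$
\dot x_1=-(\omega-\beta k_0)x_2,\qquad \dot x_2=(\omega+\beta k_0)x_1,\qquad \dot x_3=0 .
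$$

For $|\beta k_0|<\omega$, the nonconstant orbits are horizontal ellipses centred on the vertical axis. Hence $\Pi(\theta,\beta,0)=\theta$, and so

$$
\Pi(\theta,\beta,\varepsilon)=\theta+\varepsilon M(\theta,\beta,\varepsilon)\qquad\text{with } M\in C^1. \tag{9}
$$

When $\beta=0$ we have $d\theta/d\phi=(\varepsilon/\omega)\,e\cdot Y(n,0)+O(\varepsilon^2)$. Integration gives

$$
M(\theta,0,0)=\frac{2\pi}{\omega}\,\bigl\langle e\cdot Y(n,0)\bigr\rangle, \tag{10}
$$

where $\langle\,\cdot\,\rangle$ is the mean over $\phi$ at fixed $\theta$.

### Step 4. The average

The normal space $V_0\oplus V_2$ has the basis

$$
U(n),\qquad ee^T-ff^T,\qquad ef^T+fe^T .
$$

Let $(u,v,w)$ be the coordinates in this basis of $N=\partial_\beta Q_\beta|_{\beta=0}=uU+C$. The normal component of $D$ has coordinates

$$
\begin{aligned}
\tfrac12\,n\cdot Dn&=\tfrac12\sin^2\theta\,\sin2\phi,\\
\tfrac12(e\cdot De-f\cdot Df)&=\tfrac12(1+\cos^2\theta)\sin2\phi,\\
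e\cdot Df&=\cos\theta\,\cos2\phi .
\end{aligned}
$$

Substitute $Q=Q_\beta(n)$ into (1), with $\dot n$ given by (7) for $\varepsilon=\beta^2$. Since $Wn=\partial_\phi n$, the terms of first order in $\beta$ give

$$
\omega\bigl(\partial_\phi N-[W,N]\bigr)-G'(aU)N=L_{aU}(D)-a\,dU_n(k_0PDn).
$$

The last term is tangent to $\mathcal O$. Each of the three basis matrices $E$ satisfies $\partial_\phi E=[W,E]$, because the frame rotates about $\hat z$ with $\phi$. The normal components of this equation are therefore

$$
\begin{aligned}
(\omega\partial_\phi-\lambda)u&=\tfrac12\ell_0\sin^2\theta\,\sin2\phi,\\
(\omega\partial_\phi-\mu)v&=\tfrac12\ell_2(1+\cos^2\theta)\sin2\phi,\\
(\omega\partial_\phi-\mu)w&=\ell_2\cos\theta\,\cos2\phi .
\end{aligned} \tag{11}
$$

Let $g=\sin2\phi$ or $\cos2\phi$, and let $\nu\neq0$ be real. The unique periodic solution of $(\omega\partial_\phi-\nu)y=g$ is

$$
y=-\frac{\nu g+\omega g'}{\nu^2+4\omega^2},
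$$

and it satisfies $\langle yg\rangle=-\tau_\nu/2$. Applied to (11), this gives

$$
\begin{aligned}
\langle u\sin2\phi\rangle&=-\tfrac14\ell_0\tau_\lambda\sin^2\theta,\\
\langle v\sin2\phi\rangle&=-\tfrac14\ell_2\tau_\mu(1+\cos^2\theta),\\
\langle w\cos2\phi\rangle&=-\tfrac12\ell_2\tau_\mu\cos\theta .
\end{aligned}
$$

Now $PDn=\sin\theta\,(\cos\theta\sin2\phi\;e+\cos2\phi\;f)$, so (8) yields

$$
e\cdot Y(n,0)=\sin\theta\,\bigl[(k_su+k_bv)\cos\theta\sin2\phi+k_bw\cos2\phi\bigr].
$$

Its mean is

$$
-\tfrac14\sin\theta\cos\theta\,\bigl[k_s\ell_0\tau_\lambda\sin^2\theta+k_b\ell_2\tau_\mu(3+\cos^2\theta)\bigr].
$$

In the notation (4) and (5), formula (10) becomes

$$
M(\theta,0,0)=\frac{\pi}{18a^2\omega}\,h(\theta),\qquad
h(\theta)=\sin\theta\cos\theta\,\bigl(p\cos^2\theta-q\sin^2\theta\bigr). \tag{12}
$$

### Step 5. The phase portrait

Restore $\varepsilon=\beta^2\ne0$. The return map $\Pi_\beta=\Pi(\,\cdot\,,\beta,\beta^2)$ is increasing, being the solution map of a scalar ODE. It fixes $0$ and $\pi/2$ by Step 2. By (9) and (12),

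$$
\frac{\Pi_\beta-\mathrm{id}}{\beta^2}\longrightarrow\frac{\pi}{18a^2\omega}\,h\qquad\text{in } C^1[0,\pi/2]\quad\text{as }\beta\to0. \tag{13}
$$

The zeros of $h$ in $[0,\pi/2]$ are $0$, $\pi/2$ and, if $pq>0$, the point $\theta_*$. They are simple:

$$
h'(0)=p,\qquad h'(\pi/2)=q,\qquad h'(\theta_*)=-\frac{2pq}{p+q}. \tag{14}
$$

By (13), for small $\beta\neq 0$ the function $\Pi_\beta-\mathrm{id}$ is strictly monotone on a fixed neighbourhood of each zero, and has the sign of $h$ elsewhere. So the fixed points of $\Pi_\beta$ are exactly $0$, $\pi/2$ and, if $pq>0$, one point $\theta_\beta\to\theta_*$. At each of them, $\Pi_\beta'-1$ has the corresponding sign in (14).

These fixed points give the log-rolling, tumbling and kayaking orbits. At $\pi/2$ and $\theta_\beta$, the number $\Pi_\beta'$ is the nontrivial Floquet multiplier of the lifted orbit on $S^2$. At the pole, the linearisation has eigenvalues $\alpha\pm i\gamma$ close to $\pm i\omega$, and $\Pi_\beta'(0)=\exp(2\pi\alpha/\gamma)$. So these orbits are hyperbolic in $\mathcal O_\beta$, and they attract or repel as stated.

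Since $\Pi_\beta$ is an increasing homeomorphism of $[0,\pi/2]$, the iterates of every other point move monotonically from a repelling fixed point to an adjacent attracting one. Every orbit in the hemisphere other than the pole crosses $\phi=0$. This proves assertion 4.

For the periods, note that $\dot\phi=\omega+O(\beta)$ and $\dot\theta=O(\beta)$. The map $Q_\beta$ is injective on the open hemisphere and identifies antipodal points of the equator. So the kayaking orbit first closes when $\phi$ has increased by $2\pi$, and the tumbling orbit when $\phi$ has increased by $\pi$. Along the kayaking orbit, $\theta=\theta_\beta+O(\beta)\to\theta_*$. This completes assertions 1–3.

Finally, let $T$ be the period of one of these orbits, taking $T=1$ for the equilibrium. The three remaining multipliers in $V$ are the eigenvalues of the linearised time-$T$ map on the quotient of $V$ by the tangent plane of $\mathcal O_\beta$. By Step 2 and continuity, their moduli are $\exp(\lambda T)+o(1)$ and, twice, $\exp(\mu T)+o(1)$. If $\lambda,\mu<0$, these are less than $1$ for small $\beta$. The orbits that attract in $\mathcal O_\beta$ are then linearly stable in $V$. $\qquad\blacksquare$

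## 4. Comparison with the original coefficients

For the family (2), our $\Lambda_0$ and $\Lambda_2$ are those of [1]. Multiplying (12) by $|\partial_\theta(aU)|=3\sqrt2\,a$ gives exactly the bifurcation function $f_2$ found there. Formula (4) explains why the coefficients factor. The number $\ell_0$ or $\ell_2$ measures how strongly the strain changes the eigenvalues of $Q$, while $k_s$ or $k_b$ measures how that change affects the director. In particular, the $m_lm_q$ terms that cancel in [1, Section 6] never arise.

For general $L$, formula (4) can differ from the formulas in Appendix B of the arXiv version of [1]. For example, $L_Q(H)=\operatorname{tr}(Q^2)H$ has $k(s,0)=2s$ and $\ell_0=6a^2$. Hence $\Lambda_0=-36a^4$, whereas that appendix gives $+36a^4$. There, the terms containing derivatives of the scalar coefficients of $L$ are discarded as having mean zero. But they are products of two factors oscillating at the same frequency, and they do contribute. This does not affect the family (2) or Theorem A.
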